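# The cooperation principle for a bounded number of complex Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi proved that mean stable random Hénon systems are open and dense among all compactly supported distributions. Such systems have negative Lyapunov exponents, finitely many minimal sets and a spectral gap. His approximation uses an unbounded number of maps. We prove that all his dynamical conclusions hold for almost every $m$-tuple from any compact family with Jacobians of modulus different from 1, once $m$ is large enough. The exceptional set can be given any prescribed Hausdorff codimension. We also prove that every finitely supported system is a limit of mean stable systems with a bounded number of maps.

## 1. Introduction

### Setting

Let $X$ be the space of maps
$$f(x,y)=(y+a,\ p(y)-\delta x),\qquad \delta\ne0,\quad p(y)=p_0+p_1y+\dots+p_dy^d,\quad \deg p\ge2 .$$
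The maps of degree $d$ form an open set $X_d\subset\mathbb C^{d+3}$, and $\det Df=\delta$. Each $f$ extends holomorphically to $Y=\mathbb P^2\setminus\{[1:0:0]\}$, which carries the Fubini–Study metric.

Let $\tau$ be a probability measure on $X$ with compact support $\Gamma$. A *word* is a finite composition of elements of $\Gamma$. A nonempty set $L$ is *invariant* if $f(L)\subset L$ for all $f\in\Gamma$. A *minimal set* is a minimal compact invariant set.

Choose $\gamma=(\gamma_1,\gamma_2,\dots)$ independently with law $\tau$, and put $g_n=\gamma_n\circ\dots\circ\gamma_1$. Let $J_\gamma$ be the boundary of the set of points of $\mathbb C^2$ with bounded orbit. The transition operator is $\mathcal M\varphi=\int\varphi\circ f\,d\tau(f)$.

A minimal set is *attracting* if it lies in a compact set $C$ covered by finitely many open sets $U_j$ with two properties: $f(U_j)\subset C$ for all $f\in\Gamma$, and all words of some fixed length uniformly contract each $U_j$. The measure $\tau$ is *mean stable* exactly when all its minimal sets in $\mathbb C^2$ are attracting [S, Lemma 3.13].

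Let $\mathcal{MS}$ be the set of $\tau$ for which both $\tau$ and the law $\tau^{-1}$ of $f^{-1}$ are mean stable. The *wH-topology* is weak convergence together with Hausdorff convergence of supports.

### Previous results

**Theorem (Sumi [S, Theorem 1.7]).** *The set $\mathcal{MS}$ is wH-open and dense. Every $\tau\in\mathcal{MS}$ has the following properties, and so does $\tau^{-1}$ after exchanging $x$ and $y$.*

- **(S1)** There is $c<0$ such that for every $z\in Y$, almost surely $\limsup\frac1n\log\|Dg_n(z)\|\le c$.
- **(S2)** For every $z\in Y$, almost surely the images of some ball about $z$ shrink exponentially.
- **(S3)** Almost surely $J_\gamma$ has volume zero, and $\beta\mapsto J_\beta$ is upper and lower semicontinuous at $\gamma$.
- **(S4)** There is a finite-dimensional space $\mathcal W=\mathcal M\mathcal W\neq0$ of bounded continuous functions on $Y$ with the following property. For each $K$ in an exhaustion of $Y$ by compact invariant sets, there is a continuous projection $\pi_K:C(K)\to\mathcal W|_K$ such that $\|\mathcal M^n(\varphi-\pi_K\varphi)\|_\infty\to0$.
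- **(S5)** For some $\alpha=\alpha(K)>0$, we have $\mathcal W|_K\subset C^\alpha(K)$, and $\mathcal M^n(1-\pi_K)\to0$ exponentially in the operator norm of $C^\alpha(K)$.
- **(S6)** There are finitely many minimal sets, and the orbit of each point almost surely tends to one of them. The probability $T_L(z)$ of tending to $L$ belongs to $\mathcal W$, is locally Hölder, and is constant on each Fatou component of the semigroup of words.

The density proof enlarges the support until it has interior. Discretizing afterwards gives finite supports, but no bound on their size. So the theorem says nothing about typical systems with a given number of generators. The same is true of its one-dimensional predecessor [S2].

For finitely many polynomial automorphisms, Nerrière [N] proved that stationary measures are invariant in the non-dissipative case. Dujardin [D, §4] studied stationary measures when one generator is hyperbolic. These theorems concern purely loxodromic groups, whereas $f^{-1}f'$ is elementary for all $f,f'\in X$. Barrientos and Malicet [BM] derive local contraction and quasi-compactness for general random maps, assuming negative exponents. I know of no earlier result giving (S1)–(S6) for typical dissipative tuples of fixed size.

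### New results

A set $E\subset X^m$ has *codimension at least $\kappa$* if $\dim_H(E\cap Z)\le\dim_{\mathbb R}Z-\kappa$ for every component $Z$ of $X^m$.

**Theorem A.** *Let $Q\subset X$ be compact with $|\delta|\ne1$ on $Q$, and let $\kappa\in\mathbb N$. There is $m_0=m_0(Q,\kappa)$ such that, for each $m\ge m_0$, the following holds for all $(f_1,\dots,f_m)\in Q^m$ outside a set of codimension at least $\kappa$.*

*Every compactly supported $\tau$ whose support contains $f_1,\dots,f_m$ satisfies (S1)–(S6) in both time directions. Moreover, $\alpha$ can be chosen independently of $K$, and almost surely $\dim_HJ_\gamma\le4-\alpha$.*

In particular, the conclusions hold for almost every $m$-tuple and all positive weights. They also hold for every $\tau$ whose support has positive Lebesgue measure, including at the bifurcation parameters of [S, Theorem 1.12]. In contrast, mean stability can fail on a set of codimension at most one (§6).

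The second theorem strengthens the density statement itself.

**Theorem B.** *Let $\tau$ have finite support $\Gamma$. There is $N=N(\Gamma)$ such that every wH-neighbourhood of $\tau$ contains an element of $\mathcal{MS}$ with at most $N$ atoms. If $\Gamma\subset Q$ with $Q$ as in Theorem A, one can take $N=C_Q\,\#\Gamma$. If $\delta=1$ on $\Gamma$, the approximating measures can be chosen with $\delta=1$.*

Finitely supported measures are wH-dense, so Theorem B implies the density statements of both main theorems of [S].

Both results rest on the next theorem. Call a set of maps *filling* if each of its compact invariant subsets of $\mathbb C^2$ has nonempty interior. Any set of maps containing a filling set is filling.

**Theorem C.** *For $Q$ and $\kappa$ as above and all $m\ge m_0(Q,\kappa)$, both $\{f_1,\dots,f_m\}$ and $\{f_1^{-1},\dots,f_m^{-1}\}$ are filling for all tuples in $Q^m$ outside a set of codimension at least $\kappa$.*

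The idea of obtaining regularity by averaging over parameters comes from the transversality method; see Peres–Schlag [PS], Tsujii [T] and, for interiors of self-affine sets, Feng–Feng [FF]. Here there is no contraction or hyperbolicity assumption, and invariant sets need not persist under perturbation. We replace the usual transversality hypothesis by a counting lemma that uses only the Jacobians.

## 2. Behaviour at infinity

The following standard facts hold uniformly for $f$ in a compact subset of $X$. They follow from the formulas for $f$ and for $f^{-1}(x,y)=((p(x-a)-y)/\delta,\ x-a)$; compare [S, §2].

**(F1)** For large $\rho$, put
$$V^+=\{|y|\ge\max(|x|,\rho)\},\quad V^-=\{|x|\ge\max(|y|,\rho)\},\quad \Delta=\{|x|,|y|\le\rho\}.$$
Each $f$ maps $V^+$ into itself and at least doubles $|y|$ there. Each $f^{-1}$ maps $V^-$ into itself and at least doubles $|x|$ there.

Hence the orbit of $z$ either tends to $o=[0:1:0]$ or has maximum norm bounded by $\max(\rho,\|z\|_\infty)$. If $L\subset\mathbb C^2$ is compact and invariant, then $\overline{L\setminus V^-}$ is an invariant subset of $\Delta$. In particular, minimal sets in $\mathbb C^2$ lie in $\Delta$. The symmetric statements hold for inverses.

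**(F2)** The line at infinity in $Y$ is mapped to $o$, so $\{o\}$ is the only minimal set not contained in $\mathbb C^2$. Words of length two have zero derivative at $o$. Hence, on a small open ball $V$ about $o$, words of length $n$ tend to $o$ and have derivative $O(2^{-n})$.

**(F3)** The compact sets $K_r=\{[x:y:w]:|x|\le\max(r|y|,r^2|w|)\}$ exhaust $Y$. There is $r_0$ such that $f(K_{2r})\subset K_r$ for $r\ge r_0$.

Finally, conjugating $f^{-1}$ by $(x,y)\mapsto(y,x)$ defines a biholomorphic involution of each $X_d$, which replaces $\delta$ by $1/\delta$. It therefore suffices to prove Theorems A and C in forward time.

## 3. Proof of Theorem C

### 3.1. Reductions and elementary bounds

Split $Q$ into finitely many compact pieces according to the degree and the sign of $\log|\delta|$. A long tuple has many entries in one piece, and multiplying an exceptional set by a Euclidean factor preserves its codimension. So it suffices to find one suitable $m$, assuming that $Q\subset X_d$ and that either $|\delta|<1$ on $Q$ or $|\delta|>1$ on $Q$.

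Fix a compact neighbourhood $Q'$ of $Q$ with the same properties, and let $\Delta$ be its bidisc from (F1). Choose $\psi\in C_c^\infty(\mathbb C^2,[0,1])$ equal to 1 on the 1-neighbourhood of $\Delta$. Let $\mathbb B$ be a closed ball containing the 1-neighbourhood of $\operatorname{supp}\psi$. In this section distances are Euclidean.

A word is *confined* at $z$ if the whole finite orbit of $z$ lies in $\mathbb B$. It is *admissible* at $z$ if this orbit lies in $\operatorname{supp}\psi$. There is $\Lambda\ge10$, depending only on $Q$, such that the following hold for every word $g$ of length $T\ge1$ with letters in $Q'$.

**(E1)** If $g$ is confined at $z$ and $z'$, then $\|Dg(z)^{\pm1}\|\le\Lambda^T$ and
$$\Lambda^{-T}|z-z'|\le|g(z)-g(z')|\le\Lambda^T|z-z'|,\qquad \|Dg(z)^{\pm1}-Dg(z')^{\pm1}\|\le\Lambda^T|z-z'| .$$

**(E2)** Suppose $g$ is admissible at $z$. Changing the coordinates of $z$ and all coefficients of all letters by at most $\Lambda^{-T}$ moves each orbit point by less than 1. By Cauchy's inequalities, the partial derivatives of order $k\geq 1$ of the orbit points are therefore at most $k!\Lambda^{kT}$. The same holds for inverse words.

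Both statements follow by induction on $T$ from uniform Lipschitz bounds near $\mathbb B$. The constant $\Lambda$ does not depend on the number of different letters used.

Fix $\ell$ such that all words of length $\ell$ have Jacobian of modulus at most $1/100$ (if $|\delta|<1$) or at least $100$ (if $|\delta|>1$). Put $H=\Lambda^\ell$.

### 3.2. Parameter derivatives separate most words

Let $f_0,f_1,\dots,f_q\in Q'$, and put $h_j=f_j\circ f_0^{\ell-1}$. For $u=(j_1,\dots,j_n)\in\{1,\dots,q\}^n$, put $h_u=h_{j_n}\circ\dots\circ h_{j_1}$ and
$$M_i=D(h_{j_i}\circ\dots\circ h_{j_1})(z)^{-1},\qquad W_u^j(z)=\sum_{i:\ j_i=j}M_i .$$
The derivative of $h_u(z)$ with respect to a translation of $f_j$ is then $Dh_u(z)W^j_u(z)$. Write $W_u=(W_u^1,\dots,W_u^q)$, with the norm $\|W\|=\sum_j\|W^j\|$.

**Lemma 1.** *There are $c_0,C_0>0$, depending only on $Q$, with the following property. For all $q$, $n$, $z$ and $W$, at most $e^{C_0n}q^{(1-c_0)n}$ sequences $u$ are such that $h_u$ is confined at $z$ and $\|W_u(z)-W\|\le H^{-6n}$.*

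*Proof.* Put $\varepsilon=H^{-6n}$ and $N_i=M_n^{-1}M_i$. Thus $N_i$ is the derivative of the last $n-i$ factors of $h_u$. Call an index $i$ *dominant* if
$$\|M_i\|\ge2\sum_{k<i}\|M_k\|\quad(\text{case }|\delta|<1),\qquad \|N_i\|\ge2\sum_{k>i}\|N_k\|\quad(\text{case }|\delta|>1).$$

We first count dominant indices. Put $b_i=\|M_i\|$ in the first case and $b_i=10\|N_{n+1-i}\|$ in the second. Then $b_1\le H$ and $b_i\le Hb_{i-1}$. The bound on the Jacobians gives $b_n\ge10^n$.

The partial sums of $(b_i)$ grow by a factor at most $1+H$ at every step, and at most 3 at a step corresponding to a non-dominant index. The term $b_1$ corresponds to a dominant index. If $I$ is the set of dominant indices, it follows that
$$10^n\le3^n(1+H)^{\#I}.$$
Hence $\#I\ge c_0n$, where $c_0=1/\log(1+H)$.

Partition the possible values of $(h_u(z),M_n)$ into $e^{O(n)}$ cells, within which each of the two entries varies by at most $\varepsilon$. Define the *type* of $u$ to consist of its cell, the set $I$, and the letters $j_i$ with $i\notin I$. There are at most $e^{C_0n}q^{(1-c_0)n}$ types.

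It remains to show that two sequences $u\neq u'$ as in the statement cannot have the same type. Suppose they do. They differ only at dominant indices, and $\|W_u-W_{u'}\|\le2\varepsilon$. Primes will denote quantities attached to $u'$.

*Case $|\delta|<1$.* Let $i$ be the last index at which they differ. Apply (E1) to their common suffix and use $M_k=M_nN_k$. This gives $\|M_k-M'_k\|\le2H^{3n}\varepsilon$ for $k>i$. The terms $M_i$ and $M_i'$ occur in different components of $W_u-W_{u'}$. By dominance,
$$2\varepsilon\ge\tfrac12(\|M_i\|+\|M'_i\|)-2nH^{3n}\varepsilon\ge H^{-n}-2nH^{3n}\varepsilon,$$
which is false.

*Case $|\delta|>1$.* Let $i$ be the first index at which they differ. We have $\|M_n^{-1}-M_n'^{-1}\|\le H^{2n}\varepsilon$, and $M_k=M_k'$ for $k<i$. Hence $\|N_k-N'_k\|\le H^{3n}\varepsilon$ for $k<i$. The components of $M_n^{-1}W_u$ are the sums $\sum_{k:\,j_k=j}N_k$. As before, dominance gives
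$$2H^n\varepsilon+nH^{3n}\varepsilon\ \ge\ \|M_n^{-1}W_u-M_n'^{-1}W_{u'}\|\ \ge\ H^{-n}-nH^{3n}\varepsilon,$$
which is also false. ∎

### 3.3. The words and the constants

Put $B=1000(\kappa+1)$. We use $m=1+B(q+2)$ letters:
$$f_0,\qquad\text{and}\qquad s_b,\ \tilde s_b,\ f_{b,1},\dots,f_{b,q}\quad(1\le b\le B).$$
Let $\lambda\in(Q')^m$ be the vector of all their coefficients. Let $h_{b,u}$ be the word of §3.2 formed from $f_0,f_{b,1},\dots,f_{b,q}$. For $\mathbf u=(u_1,\dots,u_B)$ with $u_b\in\{1,\dots,q\}^n$, define
$$g_{\mathbf u}=(h_{B,u_B}\circ\tilde s_B\circ s_B)\circ\dots\circ(h_{1,u_1}\circ\tilde s_1\circ s_1).$$
This word has $B$ *blocks* and length $T=B(\ell n+2)$. Each *connector* $s_b,\tilde s_b$ occurs exactly once.

Write $F\lesssim G$ if $F\le C'e^{CBn}G$ for all large $n$. Here $C$ depends only on $Q$. The constant $C'$ may also depend on $B$ and $q$, but not on $n$ or on the other variables. Put
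$$\theta=e^{-An},\qquad R=R_n=\theta^{-4}.$$

We use $\lesssim$ only finitely many times. We can therefore first choose $A=A(Q,B)$ so large that every implied factor is at most $\theta^{-1/4}$ for large $n$. We then choose $q$ with
$$e^{C_0}q^{-c_0}\le e^{-A}. \tag{1}$$
This fixes $m$. From now on $n$ is large.

### 3.4. Stationary phases are rare

Give $(Q')^m$ normalized Lebesgue measure. Independently of $\lambda$, choose $\mathbf u$ and $\mathbf u'$ independently and uniformly. We write covectors as rows.

**Lemma 2.** *Fix $z\in\mathbb C^2$ and a unit covector $\zeta$. The probability that $g_{\mathbf u}$ and $g_{\mathbf u'}$ are both admissible at $z$ and*
$$\bigl|\nabla_\lambda\,\zeta\bigl(g_{\mathbf u}(z)-g_{\mathbf u'}(z)\bigr)\bigr|\le\theta \tag{2}$$
*is at most $\theta^{B/2-5}$.*

*Proof. Step 1: consequences of (2).* Suppose the event occurs. Let $z_t=(x_t,y_t)$ be the orbit of $z$ after $t$ letters of $g_{\mathbf u}$. Let $\xi_t=(\xi_t^1,\xi_t^2)$ be the pullback of $\zeta$ from time $T$ to time $t$. Use primes for $\mathbf u'$.

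Fix a block $b$, whose connectors act at steps $t-1$ and $t$. Take $s\in\{t-1,t\}$. The derivatives of $\zeta g_{\mathbf u}(z)$ in the coefficients $a,p_0,p_1,\delta$ of the connector at step $s$ are
$$\xi_s^1,\qquad\xi_s^2,\qquad\xi_s^2y_{s-1},\qquad-\xi_s^2x_{s-1}.$$
Thus (2) gives $|\xi_s-\xi_s'|\lesssim\theta$ and $|\xi_s^2|\,|z_{s-1}-z'_{s-1}|\lesssim\theta$.

We have $\xi_{t-1}^2=\xi_t^1+p'(y_{t-1})\xi_t^2$, where $p$ is the polynomial of $\tilde s_b$. Since $|\xi_t|\ge\Lambda^{-T}$, it follows that $\max(|\xi_{t-1}^2|,|\xi_t^2|)\gtrsim1$. Hence $|z_t-z'_t|\lesssim\theta$. By (E2), the word $h_{b,u_b'}$ is also confined at $z_t$.

The derivative of $\zeta g_{\mathbf u}(z)$ with respect to a translation of $f_{b,j}$ is $\xi_tW^j_{u_b}(z_t)$. So (2) and (E1) give
$$\bigl|\xi_t\bigl(W^j_{u_b}(z_t)-W^j_{u'_b}(z_t)\bigr)\bigr|\lesssim\theta\qquad(1\le j\le q). \tag{3}$$

*Step 2: removing the dependence on later blocks.* Choose a $\theta$-net of the shell $\{\Lambda^{-T}\le|\eta|\le\Lambda^T\}$ of covectors, with at most $\theta^{-5}$ elements. For $\eta$ in the net, put $\eta_t=\eta\,(\partial z_t/\partial z)^{-1}$. This depends only on the first $t$ letters. If $|\eta-\xi_0|\le\theta$, then $|\eta_t-\xi_t|\lesssim\theta$ for all $t$.

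Let $E_b(\eta)$ be the event that the first $t$ letters of $g_{\mathbf u}$ are confined at $z$, that $h_{b,u_b}$ and $h_{b,u_b'}$ are confined at $z_t$, and that
$$\bigl|\eta_t\bigl(W^j_{u_b}(z_t)-W^j_{u'_b}(z_t)\bigr)\bigr|\le\theta^{3/4}\qquad(1\le j\le q).$$
By (3), the event in the lemma is contained in $\bigcup_\eta\bigcap_bE_b(\eta)$.

The event $E_b(\eta)$ depends only on $f_0$ and the data of blocks $1,\dots,b$. It therefore suffices to bound its probability by $\theta^{1/2}$, conditionally on $f_0$ and the data of the earlier blocks. This conditioning fixes $z_{t-2}$ and $\eta_{t-2}=(e_1,e_2)$. We may assume that the earlier orbit is confined, so that $|\eta_{t-2}|\ge\Lambda^{-2T}$.

*Step 3: one block.* Apply Lemma 1 to $u'_b$, with everything else fixed. By (1), the part of $E_b(\eta)$ on which $\|W_{u_b}(z_t)-W_{u_b'}(z_t)\|\le H^{-6n}$ has probability at most $\theta$.

To treat the remaining part, change coordinates in the two connectors. For $s_b$, replace $(p_0,p_1)$ by the value and the slope $\sigma_1$ of its polynomial at $y_{t-2}$. For $\tilde s_b$, replace $(p_0,p_1)$ by the value and the slope $\sigma_2$ of its polynomial at $y_{t-1}$. This change is triangular with determinant 1, and on $E_b(\eta)$ the slopes lie in a fixed bounded set.

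Fix all variables except $\sigma_1,\sigma_2$. Then $z_t$ is fixed, and so are both tuples $W$. Some column $w=(w_1,w_2)^{\mathsf T}$ of some matrix $W^j_{u_b}(z_t)-W^j_{u'_b}(z_t)$ satisfies $|w|\ge H^{-6n}/(2q)$.

The connectors have derivatives $\begin{pmatrix}0&1\\-\delta_i&\sigma_i\end{pmatrix}$, $i=1,2$. Therefore
$$\delta_1\delta_2\,\eta_tw=e_1w_1(\sigma_1\sigma_2-\delta_2)-e_1w_2\sigma_1+\delta_1e_2w_1\sigma_2-\delta_1e_2w_2 .$$
This polynomial is affine in each $\sigma_i$. Its largest coefficient has modulus at least a constant times $|\eta_{t-2}||w|\gtrsim1$.

Suppose an affine function of one complex variable has a coefficient of modulus at least $\mu$. Within a fixed disc, the set where its modulus is at most $\epsilon$ has area $O(\epsilon^2/\mu^2)$. Apply this twice, with intermediate threshold $\sqrt\epsilon$. For a polynomial affine in each of two variables, with largest coefficient of modulus 1, the $\epsilon$-sublevel set in a fixed bidisc then has volume $O(\epsilon)$.

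Hence the slopes with $|\eta_tw|\le\theta^{3/4}$ have volume $\lesssim\theta^{3/4}$. By Fubini's theorem, the conditional probability of $E_b(\eta)$ is $\lesssim\theta^{3/4}$, and so at most $\theta^{1/2}$. ∎

### 3.5. Fourier decay

Put $\Psi_{\mathbf u}(\lambda,z)=\prod_{t=0}^T\psi(z_t)$ and
$$\Phi_n(\lambda,z,\xi)=\mathbb E_{\mathbf u}\Bigl[\Psi_{\mathbf u}(\lambda,z)\,e^{-i\operatorname{Re}\xi g_{\mathbf u}(z)}\Bigr].$$
Fix a smooth function $0\le\chi\le1$ supported in $(Q')^m$ and equal to 1 near $Q^m$.

**Lemma 3.** *Uniformly in $z$ and in $|\xi|\ge R$, we have $\int\chi|\Phi_n|^2\,d\lambda=O(\theta^{B/2-5})$.*

*Proof.* Write $\xi=|\xi|\zeta$. The integral is the average over $\mathbf u,\mathbf u'$ of $\int Ge^{-i|\xi|\phi}\,d\lambda$, where
$$G=\chi\Psi_{\mathbf u}\Psi_{\mathbf u'},\qquad\phi=\operatorname{Re}\zeta\bigl(g_{\mathbf u}(z)-g_{\mathbf u'}(z)\bigr).$$
Here $|\nabla\phi|$ equals the left side of (2).

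Let $\omega$ be a smooth cutoff supported in the unit ball and equal to 1 on the ball of radius $1/2$. By Lemma 2, the part with amplitude $\omega(\nabla\phi/\theta)G$ contributes $O(\theta^{B/2-5})$.

On the support of the remaining amplitude, $|\nabla\phi|\ge\theta/2$. Put $\Theta=\Lambda^{2T}\le\theta^{-1}$. By (E2), the derivatives of order $k\geq 1$ of $G$ and of $\nabla\phi$ are $O_k(\Theta^k)$ there. So the derivatives of order $k\ge 0$ of the remaining amplitude are $O_k((\Theta/\theta)^k)$, and those of $\nabla\phi/|\nabla\phi|^2$ are $O_k(\theta^{-1}(\Theta/\theta)^k)$.

Each integration by parts along this vector field gains a factor $\Theta/(|\xi|\theta^2)\le\theta$. After $B$ integrations, the remaining part is $O(\theta^B)$. ∎

Define
$$F_n(\lambda)=\int_{\mathbb B}\int_{R\le|\xi|\le R^{10}}|\Phi_n(\lambda,z,\xi)|\,d\xi\,dz .$$

**Lemma 4.** *For $\lambda\in Q^m$ outside a set of codimension at least $\kappa$,*
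$$F_n(\lambda)\le R_n^{-10}\quad\text{for all large }n. \tag{4}$$

*Proof.* Lemma 3 and the Cauchy–Schwarz inequality give $\int\chi F_n\,d\lambda=O(R^{40-(B-10)/16})$. By (E2), the local Lipschitz constant of $F_n$ is $\lesssim R^{50}$, hence at most $R^{51}$.

Put $r_n=R^{-62}$ and $Z_n=\{\lambda\in Q^m:F_n>R^{-10}\}$. On the $r_n$-neighbourhood of $Z_n$ we have $F_n>R^{-10}/2$. By the choice of $B$, this neighbourhood has volume
$$O(R^{50-(B-10)/16})=O(r_n^\kappa).$$

Let $\nu=\dim_{\mathbb R}X_d^m$. Then $Z_n$ is covered by $O(r_n^{\kappa-\nu})$ balls of radius $2r_n$. Since $r_n$ decreases geometrically, $\dim_H\limsup Z_n\le\nu-\kappa$. ∎

### 3.6. Fourier decay forces interior

Fix $\lambda$ satisfying (4). Let $L\subset\mathbb C^2$ be compact and invariant under its $m$ letters. By (F1), we may assume $L\subset\Delta$. We show that $L$ contains a ball.

Let $P_nv$ be the density of $\mathbb E_{\mathbf u}\,(g_{\mathbf u})_*(\Psi_{\mathbf u}v\,dz)$. It is supported in $\mathbb B$, and
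$$\widehat{P_nv}(\xi)=\int\Phi_n(\lambda,z,\xi)v(z)\,dz .$$
By (E1) and (E2), $\|P_nv\|_{C^k}\lesssim\|v\|_{C^k}$ for $k=0,8$.

Let $S_R$ be the Fourier multiplier obtained by dilating a fixed smooth cutoff, so that it equals 1 on $|\xi|\le R$ and 0 on $|\xi|\ge2R$. Call a smooth function $v$ *$n$-regular* if $\|v-S_{R_n}v\|_\infty\le R_n^{-1}$.

**Claim.** For large $n$, if $v$ is a $2n$-regular probability density, then $P_nv$ is $n$-regular.

Write $R=R_n$, so that $R_{2n}=R^2$. Split $v=v_1+v_2$ with $v_1=S_{R^2}v$. The operators $S_R$ are uniformly bounded on $L^\infty$, so $\|(1-S_R)P_nv_2\|_\infty\lesssim R^{-2}$.

Since $\|v\|_1=1$, we have $\|v_1\|_{C^k}=O(R^{8+2k})$. Use (4) for frequencies up to $R^{10}$, and the $C^8$ bound beyond. This gives
$$\|(1-S_R)P_nv_1\|_\infty\le\int_{|\xi|\ge R}|\widehat{P_nv_1}|\,d\xi\lesssim R^{-10}R^8+R^{24}\int_{|\xi|\ge R^{10}}|\xi|^{-8}d\xi\lesssim R^{-2}.$$
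The total error is $\lesssim R^{-2}$, hence at most $R^{-1}$. This proves the claim.

Fix $n_0$ such that the claim holds for all $n\ge n_0$ and $R_{n_0}\ge4\operatorname{vol}\mathbb B$. Take $n=2^kn_0$ with $k$ large. Let $v$ be a fixed smooth probability density, rescaled to a ball of radius $R_n^{-1}$ about a point of $L$. The Fourier transform of the fixed density decays rapidly, so $v$ is $2n$-regular. Put
$$w=P_{n_0}P_{2n_0}\cdots P_{n/2}P_nv .$$

The words involved have total length at most $6B\ell n$. So all orbits starting in $\operatorname{supp}v$ stay within $\Lambda^{6B\ell n}R_n^{-1}\le R_n^{-1/2}$ of $L$. All the cutoffs equal 1 along these orbits, and every intermediate function is a probability density. By the claim, $w$ is $n_0$-regular.

Now $\max w\ge1/\operatorname{vol}\mathbb B\ge4R_{n_0}^{-1}$, and $S_{R_{n_0}}w$ has Lipschitz constant $O(R_{n_0}^5)$. Hence $w>0$ on a ball of radius $cR_{n_0}^{-6}$, with $c>0$ independent of $k$. This ball lies in the $R_n^{-1/2}$-neighbourhood of $L$.

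Let $k\to\infty$ and take a limit point of the centres. We obtain a ball contained in $L$. Together with Lemma 4, this proves Theorem C. ∎

## 4. Proof of Theorem A

By Theorem C, it suffices to prove the following.

**Proposition 5.** *If $\Gamma=\operatorname{supp}\tau$ is filling, then (S1)–(S6) hold in forward time. The exponent $\alpha$ is independent of $K$, and almost surely $\dim_HJ_\gamma\le4-\alpha$.*

Steps 3 and 5 below follow the classical contraction-on-average method of Le Page; see [BM] for a general treatment.

*Proof. Step 1: contraction on a minimal set.* Let $L\subset\mathbb C^2$ be minimal. It contains an open ball $U_L$ with centre $z_L$. Let $U_L'$ be the concentric ball of half the radius. Every word maps $U_L$ into $L$. By Cauchy's inequalities, there is $C\ge1$ bounding the derivatives of all words on $U_L'$.

Let $z^*\in L$ have maximal Euclidean norm. By minimality, there are words $w_i$ with $w_i(z_L)\to z^*$. Every locally uniform limit of the $w_i$ on $U_L$ attains its maximal norm at $z_L$, and is therefore constant. Compose a suitable $w_i$ with a word sending $z^*$ into $U_L'$. We obtain a word $w$ with
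$$w(\overline{U'_L})\subset U'_L,\qquad\|Dw\|<\frac1{2C}\ \text{ on }\overline{U'_L}.$$
Nearby words have the same properties. Say that a *contraction* occurs when such a word is applied to a point of $U_L'$.

Every point of $L$ is sent into $U_L'$ by some word. By compactness, there are $n_1$ and $\epsilon_1>0$ such that, from any point of $L$, a contraction is completed within $n_1$ steps with probability at least $\epsilon_1$.

For an orbit starting in $U'_L$, the stretches before, between and after contractions all start in $U'_L$. After $k$ disjoint contractions, the derivative is thus at most $C2^{-k}$. Hence
$$\mathbb E\|Dg_n(z)\|\le C(1-\epsilon_1/2)^{\lfloor n/n_1\rfloor}\qquad(z\in U'_L).$$

*Step 2: a global moment bound.* The orbit closure of each $z\in K_{r_0}$ contains a minimal set. So some word sends $z$ into the ball $V$ of (F2) or into some $U'_L$.

By compactness, there is a finite union $O=V\cup U'_{L_1}\cup\dots\cup U'_{L_k}$ whose hitting time $\sigma$ has an exponential tail, uniformly on $K_{r_0}$. Every minimal set meets $O$, so the minimal sets are exactly $\{o\},L_1,\dots,L_k$. Each orbit almost surely tends to $o$ or enters some $L_i$.

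Let $\Lambda'\ge1$ bound $\|Df\|$ on $K_{r_0}$ for $f\in\Gamma$. Step 1, (F2), the Markov property and Jensen's inequality give constants $C,c>0$ such that, for $0<\alpha<1$,
$$\mathbb E\|Dg_n(z)\|^\alpha\le\sum_{j\le n}\mathbb P(\sigma=j)\Lambda'^{\alpha j}\bigl(Ce^{-c(n-j)}\bigr)^\alpha+\mathbb P(\sigma>n)\Lambda'^{\alpha n}.$$
For small $\alpha$, the right side decays exponentially. By (F3), there are then $\alpha,c'>0$, independent of $r\geq r_0$, such that
$$\sup_{z\in K_r}\mathbb E\|Dg_n(z)\|^\alpha\le C_re^{-c'n}. \tag{5}$$
The Borel–Cantelli lemma gives (S1).

*Step 3: local contraction.* Fix $K=K_r$. By (5) and uniform continuity, there are $n_2$ and $s>0$ such that
$$\mathbb E\sup_{B(z,s)}\|Dg_{n_2}\|^\alpha\le\tfrac12\qquad(z\in K). \tag{6}$$
Along the orbit of $z$, take the supremum of the derivative on the $s$-ball for each successive block of $n_2$ maps. Let $\Pi_j$ be the product of the first $j$ of these suprema. Then $2^j\Pi_j^\alpha$ is a nonnegative supermartingale with initial value 1, so $\Pi_j\to0$ exponentially almost surely.

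If $t\sup_j\Pi_j\le s$, induction shows that $g_{jn_2}(B(z,t))$ has diameter at most $2t\Pi_j$. The maximal inequality therefore gives
$$\mathbb P\bigl(\text{the images of }B(z,t)\text{ do not shrink exponentially}\bigr)\le(t/s)^\alpha. \tag{7}$$
This proves (S2).

*Step 4: Julia sets.* An open ball whose images shrink cannot contain both a bounded orbit and an orbit tending to $o$. So it misses $J_\gamma$.

Cover $K$ by $O(t^{-4})$ balls of radius $t$. By (7), the expected number meeting $J_\gamma$ is $O(t^{\alpha-4})$. Markov's inequality and the Borel–Cantelli lemma along $t=2^{-j}$ give $\dim_HJ_\gamma\le4-\alpha$ almost surely.

The map $\beta\mapsto J_\beta$ is lower semicontinuous at every $\gamma$, for any compact $\Gamma$ [S, Proposition 2.18(viii)].

For upper semicontinuity, fix a countable dense subset of $\mathbb C^2$. Almost every $\gamma$ is such that each point of this subset satisfies (S2) and visits $O$ infinitely often. Fix such a $\gamma$ and a point $z\in Y\setminus J_\gamma$.

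If the orbit of $z$ tends to $o$, it enters $V$. Otherwise, (F1) shows that $(g_n)$ is uniformly bounded on a ball about $z$. This ball contains a point of the dense subset, so all limits of $(g_n)$ on it are constant. Hence $g_n(z)\in U_{L_i}$ for some $n$ and $i$.

In either case, all sequences $\beta$ near $\gamma$ send a fixed neighbourhood of $z$ into $V$ or into $L_i$. This neighbourhood misses $J_\beta$. This proves (S3).

*Step 5: the transition operator.* The operator $\mathcal M$ has norm 1 on $C(K)$ and is bounded on $C^\alpha(K)$. By (6), the Hölder seminorm satisfies
$$[\mathcal M^{n_2}\varphi]_\alpha\le\tfrac12[\varphi]_\alpha+2s^{-\alpha}\|\varphi\|_\infty .$$
The Ionescu Tulcea–Marinescu theorem [IM] now gives a bounded finite-rank projection $\pi_K$ on $C^\alpha(K)$ commuting with $\mathcal M$. Its range is spanned by the eigenfunctions with unimodular eigenvalues, and $\mathcal M(1-\pi_K)$ has spectral radius less than 1.

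Choose $n_i\to\infty$ such that $\mu^{n_i}\to1$ for each of these finitely many eigenvalues $\mu$. Then $\pi_K\varphi=\lim\mathcal M^{n_i}\varphi$, so $\pi_K$ extends to a projection of norm 1 on $C(K)$. Since $C^\alpha(K)$ is dense in $C(K)$, we have $\mathcal M^n(1-\pi_K)\varphi\to0$ uniformly for all $\varphi\in C(K)$.

By (F3), an eigenfunction $\varphi$ on $K_{r_0}$ with $|\mu|=1$ extends uniquely to an eigenfunction on $Y$. On $K_r$ the extension is $\mu^{-n}\mathcal M^n\varphi$ for large $n$. It is bounded and locally Hölder. Taking $\mathcal W$ to be the span of these extensions proves (S4) and (S5).

*Step 6: the functions $T_L$.* Inequality (7) shows that $T_L$ is locally $\alpha$-Hölder. Since $\mathcal MT_L=T_L$, it belongs to $\mathcal W$.

On a Fatou component of the semigroup, $(g_n)$ is a normal family. By (S2) and the identity theorem, almost surely all its limits there are constant. So $T_L$ is constant on the component. Together with Step 2, this proves (S6). ∎

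## 5. Proof of Theorem B

A *trap* for a finite set of maps $\Gamma$ is a nonempty bounded open set $U\subset\mathbb C^2$ with $f(\overline U)\subset U$ for all $f\in\Gamma$. A trap persists under small perturbations of $\Gamma$. If some $f\in\Gamma$ has Jacobian of modulus at least 1, comparing volumes shows that there are no traps.

The following observation is also used in [S, proof of Theorem 3.14]. We give the Earle–Hamilton argument.

**Lemma 6.** *A minimal set that meets a trap is attracting.*

*Proof.* Let $U$ be the trap and put $C=\bigcup_{f\in\Gamma}f(\overline U)$. This is a compact invariant subset of $U$, so it contains the minimal set.

For some $\eta>0$, all the maps $w\mapsto f(w)+\eta(f(w)-f(z))$, with $f\in\Gamma$ and $z\in U$, send $U$ into $U$. Differentiating at $w=z$ shows that $f$ contracts the infinitesimal Kobayashi metric of $U$ by the factor $(1+\eta)^{-1}$. On compact subsets of $U$, this metric is comparable to the Euclidean one. Cover $C$ by finitely many balls relatively compact in $U$. These balls satisfy the definition of an attracting minimal set. ∎

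Let $\Gamma=\operatorname{supp}\tau$ be finite, and fix a compact neighbourhood $Q'$ of $\Gamma$. If $|\delta|\ne1$ on $\Gamma$, choose $Q'$ with the same property. Call a minimal set *trapped* if it lies in a trap.

**First perturbation.** We choose a finite set $\Gamma_0$ with $\Gamma\subset\Gamma_0\subset\operatorname{int}Q'$, arbitrarily close to $\Gamma$, such that $\Gamma_0$ and $\Gamma_0^{-1}$ have only finitely many trapped minimal sets.

If some element of $\Gamma$ has $|\delta|=1$, take $\Gamma_0=\Gamma$ and put $m_0=0$. There are then no traps in either direction.

Otherwise, put $m_0=m_0(Q',1)$. Add to $\Gamma$ a non-exceptional $m_0$-tuple from Theorem C, with all entries close to one element of $\Gamma$. Proposition 5 gives finitely many minimal sets in both directions.

Now fix one trap for each trapped minimal set.

**Second perturbation.** Let $\Delta$ be the bidisc of (F1) for $Q'$. Let $\Lambda$ be a Lipschitz constant for all $f^{\pm1}$, $f\in Q'$, on the closed 1-neighbourhood of $\Delta$. Identify $\mathbb C^2$ with $\mathbb R^4$ and put
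$$\mathcal D=\{v\in\tfrac12\mathbb Z^4:|v|\le\Lambda+1\},$$
$$\Gamma_\epsilon=\{f+\epsilon v,\ \ f(\,\cdot-\epsilon v):f\in\Gamma_0,\ v\in\mathcal D\}\subset X .$$
Take $\epsilon<1$ so small that $\Gamma_\epsilon\subset Q'$ and all of the finitely many fixed traps persist.

Let $L\subset\mathbb C^2$ be minimal for $\Gamma_\epsilon$. Then $L\subset\Delta$. Let $U$ be the open $\epsilon$-neighbourhood of $L$. We claim that $U$ is a trap for $\Gamma_0$.

Take $w\in\overline U$ and $f\in\Gamma_0$, and choose $z\in L$ with $|w-z|\le\epsilon$. Then $|f(w)-f(z)|\le\Lambda\epsilon$, so some $v\in\mathcal D$ satisfies
$$|f(w)-(f(z)+\epsilon v)|\le\epsilon/2 .$$
Since $f(z)+\epsilon v\in L$, we get $f(w)\in U$. This proves the claim.

The set $L$ contains a minimal set of $\Gamma_0$, which is trapped by $U$. So $L$ meets one of the fixed traps. That trap is also a trap for $\Gamma_\epsilon$, and Lemma 6 shows that $L$ is attracting.

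The same argument applies to the inverses, because $\Gamma_\epsilon^{-1}$ contains all the maps $f^{-1}+\epsilon v$ with $f\in\Gamma_0$ and $v\in\mathcal D$. Thus every measure with support $\Gamma_\epsilon$ belongs to $\mathcal{MS}$.

Give the new maps small weights. The resulting measures approach $\tau$ in the wH-topology, and they have at most
$$2\,\#\mathcal D\,(\#\Gamma+m_0)$$
atoms. This number does not depend on the accuracy of the approximation.

For $\Gamma\subset Q$, a single $Q'$ serves for all $\Gamma$, which gives the bound $C_Q\#\Gamma$. If $\delta=1$ on $\Gamma$, only translations are used, and they preserve $\delta$. This proves Theorem B. ∎

## 6. Sharpness and remaining questions

**Mean stability cannot be added to Theorem A when $\kappa\ge2$.** Let $f_a(x,y)=(y+a,\ y^2-x/2)$, and take $a_*>0$ large. Let $\Omega\Subset X_2\cap\{|\delta|<1\}$ be a connected open neighbourhood of $\{f_a:0\le a\le a_*\}$. For $m\ge2$, let $Z\subset\Omega^m$ be the set of tuples that have a compact invariant set in $\mathbb C^2$.

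By (F1) and Hausdorff compactness, $Z$ is relatively closed. It contains a neighbourhood of $(f_0,\dots,f_0)$, because the origin is a sink of $f_0$. It contains no tuple having both $f_0$ and $f_{a_*}$ as entries, because $f_0\circ f_{a_*}$ sends the bidisc of $f_0$ into the escape region $V^+$ of $f_0$.

Thus $\partial Z$ separates $\Omega^m$, and so it has Hausdorff codimension at most one. Bounded orbits near an attracting minimal set persist under perturbation, so no tuple in $\partial Z$ is mean stable. For $m\geq m_0(\overline\Omega,2)$, Theorem A nevertheless gives (S1)–(S6) on $\partial Z$ outside a set of codimension at least two.

**The number $m_0$ in Theorem C must depend on $Q$.** A minimal set satisfies $L=\bigcup_jf_j(L)$. If it has positive volume, then $\sum_j|\delta_j|^2\ge1$. Near a map with a sink and Jacobian $\delta$, at least $|\delta|^{-2}$ maps are therefore needed.

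**What is not proved.** We do not show that two maps suffice in Theorem A, or that $m_0$ stays bounded as $|\delta|\to1$. We also do not show that mean stable $m$-tuples are dense in $Q^m$ itself: Theorem B allows a bounded number of additional maps.
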